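\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\F}{{\cal F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Erd\H{o}s--P\'osa Property for Acyclic Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every oriented tree has the Erd\H{o}s--P\'osa property for
butterfly minors in general digraphs. The same holds for every upward planar
digraph, and among the acyclic digraphs with a single source or a single sink no
others have the property. This settles, for these classes, the characterization
problem of Amiri, Kawarabayashi, Kreutzer and Wollan, whose results concern
digraphs in which every vertex lies on a cycle. The main tool is a statement
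about arbitrary families of paths: if a digraph has no $m\times m$ acyclic grid
as a butterfly minor, then any family of subdigraphs, each a union of at most $c$
directed paths, has either $k$ disjoint members or a transversal of size bounded
in terms of $m$, $c$ and $k$.
\end{abstract}

\section{Introduction}

The theorem of Erd\H{o}s and P\'osa \cite{EP} (a graph has either $k$ disjoint
cycles or $O(k\log k)$ vertices meeting all its cycles) is the origin of a large
literature on packing and covering; see the survey \cite{RT}. For minors of
undirected graphs the qualitative picture is complete. Robertson and Seymour
\cite{RS} proved that such a duality holds for the minors of a graph $H$ exactly
when $H$ is planar. For forests the bound is even linear in $k$ \cite{FJW}.

In this paper, we study the same question for acyclic digraphs $H$. An arc $uv$
is {\em contractible} if it is the only arc leaving $u$ or the only arc entering
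$v$. A digraph $H$ is a {\em butterfly minor}, or simply a {\em minor}, of $D$ if
it can be obtained from $D$ by deleting vertices and arcs and by contracting
contractible arcs. An {\em $H$-model} in $D$ is a subdigraph that has $H$ as a
minor. Let $\nu_H(D)$ be the maximum number of vertex-disjoint $H$-models in $D$,
and let $\tau_H(D)$ be the minimum number of vertices meeting all of them. We say
that $H$ has the {\em Erd\H{o}s--P\'osa property} if there is a function $f$ with
$\tau_H(D)\le f(\nu_H(D))$ for all digraphs $D$.

Reed, Robertson, Seymour and Thomas \cite{RRST} established the duality for
directed cycles, proving a conjecture of Younger. Amiri, Kawarabayashi, Kreutzer
and Wollan \cite{AKKW} took up the problem of determining all digraphs with the
Erd\H{o}s--P\'osa property. They showed that a strong digraph has it if and only
if it is a minor of a cylindrical grid, and they obtained a partial
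characterization for digraphs in which every vertex lies on a cycle.

To our knowledge, the problem has remained open at the opposite extreme of
acyclic $H$, even for out-trees. The closest results concern particular patterns
with prescribed terminals: Menger's theorem, Kriesell's theorem on directed
$A$-paths \cite{Kriesell}, and the theorem of Bria\'nski et al.\ \cite{tripods}
on tripods (two paths that start at distinct sources and merge on their way to a
sink). Here is why the existing methods do not apply to a general acyclic $H$.

\begin{itemize}
\item The proof in \cite{RS} uses the fact that a graph without a fixed planar
minor has bounded treewidth. But if all edges of a bipartite graph are oriented
from one side to the other, then there is not even a directed path of length two,
while the treewidth can be arbitrarily large.

\item The proofs in \cite{AKKW} use the Directed Grid Theorem \cite{KK} to bound
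the directed treewidth. Small separators then break up the strong subdigraphs.
An acyclic model can pass through any number of strong components, and the
problem is already nontrivial when $D$ is acyclic and so has directed treewidth
zero.

\item Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS} proved that if $D$
has no out-tree with $r$ leaves, then the vertices reachable from any one vertex
induce a digraph whose underlying graph has pathwidth at most $r^3$. This deals
with an excluded out-star, and it fails for deeper trees. A directed path with a
matching directed from its first half to its second half can have arbitrarily
large treewidth, yet the complete binary out-tree of depth two is not its minor.
\end{itemize}

\medskip
\noindent{\bf Our Contribution.} We prove that every upward planar digraph has
the Erd\H{o}s--P\'osa property (Theorem~\ref{positive}). This covers all oriented
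forests and all acyclic orientations of cycles. For acyclic digraphs with one
source or one sink we prove the converse too, which gives a complete
characterization (Theorem~\ref{dichotomy}). For the remaining acyclic digraphs we
prove only that upward planarity is sufficient. The positive result follows from
Theorem~\ref{main}, which says that large acyclic grids are the only obstruction
to a packing--covering duality for families of subdigraphs made of boundedly many
paths.

Although the width bound of \cite{AFGKS} does not extend, the argument behind it
resembles one step of ours. There, the digraph is covered by a few directed paths. Either these paths
are richly linked to each other, which yields the desired tree, or a bounded set
of vertices destroys the links. We cover most of the {\em weight} of a fractional
transversal, rather than all the vertices, by a few directed paths, which we
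place in consecutive slices of the digraph. Either many routes visit a long
sequence of these paths, which yields a grid, or a bounded set of vertices
destroys all such routes. The passage through the fractional problem follows the
scheme of Alon and Kleitman \cite{AK}; see also \cite{Alon}.

\section{Preliminaries}

Digraphs are finite. Loops and parallel arcs, including those created by
contractions, are discarded. Paths and walks are directed, a single vertex is a
path, and {\em disjoint} means vertex-disjoint. A {\em source} ({\em sink}) is a
vertex of in-degree (out-degree) zero. The {\em blocks} of a digraph are the
subdigraphs corresponding to the blocks of its underlying graph. We write $[n]$
for $\{1,\ldots,n\}$. For a weight function $x$ on the vertices, $x(S)$ is the
total weight of the vertices of $S$.

Let $\F$ be a family of nonempty subdigraphs of $D$. By $\nu(\F)$ we denote the
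maximum number of disjoint members of $\F$, and by $\tau(\F)$ the minimum size of
a {\em transversal}, that is, a vertex set meeting every member. A {\em
fractional transversal} is a nonnegative weight function that gives every member
weight at least $1$; the minimum total weight of one is $\tau^*(\F)$. If
$\F\ne\emptyset$, then by linear programming duality there is a probability
distribution on $\F$ under which each vertex lies in the random member with
probability at most $1/\tau^*(\F)$.

The {\em acyclic grid} $\Gamma_m$ has vertex set $[m]\times[m]$ and all arcs of
the forms $(i,j)(i+1,j)$ and $(i,j)(i,j+1)$. The first coordinate is the row and
the second is the column. A digraph is {\em $m$-free} if $\Gamma_m$ is not its
minor. Subdigraphs of $m$-free digraphs are $m$-free.

A digraph is {\em upward planar} if it can be drawn in the plane without
crossings so that the height increases strictly along every arc. Such a digraph
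always has a drawing of this kind with straight arcs \cite{DT}.

A {\em slicing} of $D$ is an ordered partition $(V_1,\ldots,V_L)$ of $V(D)$ with
no arc from $V_j$ to $V_i$ for $i<j$. A walk visits the {\em slices} $V_i$ in
increasing order, so its part in any interval of slices is a subwalk. Every
strong subdigraph lies in one slice.

A {\em haven of order $h$} assigns to each vertex set $Z$ with $|Z|<h$ a strong
component $\beta(Z)$ of $D-Z$, so that $\beta(Z)\subseteq\beta(Z')$ whenever
$Z'\subseteq Z$. It forces directed treewidth at least $h-1$ \cite{JRST}. The
{\em cylindrical grid of order $m$} is the union of disjoint directed cycles
$C_1,\ldots,C_m$ and disjoint paths $P_1,\ldots,P_{2m}$. Each path meets each
cycle in one vertex, and the paths occur in the same order on all cycles. The odd
paths visit $C_1,\ldots,C_m$ in this order and the even paths in the reverse
order. Keeping only the odd paths and cutting the cycles open, we see that
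$\Gamma_m$ is a minor of this grid. We use the Directed Grid Theorem in the
following form.

\begin{proposition}[\cite{JRST,KK}]\label{dgt}
For every $m$ there is an integer $w=w(m)\ge1$ such that every digraph with a
haven of order $w+1$ has the cylindrical grid of order $m$ as a minor.
\end{proposition}

If $D'$ is a minor of $D$, then $\nu_H(D)\ge\nu_H(D')$, since disjoint models
have disjoint preimages under a contraction. We also need the following standard
observation.

\begin{proposition}\label{lift}
Let $H$ be the union of $c$ paths. Then every $H$-model contains an $H$-model
that is a union of $c$ paths. If the paths of $H$ have a common first vertex,
then the new paths can be chosen with a common first vertex.
\end{proposition}
\pf It suffices to undo one contraction, say of $uv$ into $z$. For each arc of
the contracted digraph fix an original arc from which it comes. Suppose that $uv$
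is the only arc leaving $u$, so that all arcs leaving $z$ come from arcs leaving
$v$. In each path replace $z$ by $u,v$ if the path enters $z$ along an arc whose
original head is $u$, and by $v$ otherwise. The union of the new paths has the
union of the old ones as a minor, and every path that started at $z$ now starts
at $v$. If $uv$ is the only arc entering $v$, replace $z$ by $u,v$ when the path
leaves $z$ along an arc whose original tail is $v$, and by $u$ otherwise. Then
every path that started at $z$ starts at $u$.\qed

\section{Combinatorial Bounds for $m$-Free Digraphs}

Suppose that $H$ is a minor of an acyclic grid. Then a digraph with few disjoint
$H$-models is $m$-free for some bounded $m$. In view of
Proposition~\ref{lift}, it is enough to bound $\tau$ in terms of $\nu$ for unions
of boundedly many paths in $m$-free digraphs. Before doing so, we identify the
digraphs $H$ to which this applies.

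\begin{proposition}\label{upward}
A digraph is a minor of an acyclic grid if and only if it is upward planar.
Minors of upward planar digraphs are upward planar.
\end{proposition}
\pf Deletions preserve upward planarity. If $uv$ is the only arc leaving $u$, we
can prolong the arcs entering $u$ alongside $uv$, in their left-to-right order,
until they reach $v$. This gives an upward drawing of the contracted digraph. The
other type of contraction is symmetric. As $\Gamma_m$ is upward planar, so are
its minors.

Conversely, take a straight-line upward drawing of $H$. Stretch it vertically,
rotate it and perturb it so that the vertices have rational coordinates and both
coordinates increase strictly along each arc. Center at each vertex a small
axis-parallel square with rational corners, so that the squares are disjoint and
each meets only the arcs at its center. Arcs enter a square through its lower
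left quarter and leave it through its upper right quarter.

In a sufficiently fine lattice, the parts of the arcs outside the squares can be
replaced by disjoint monotone lattice paths. In each lower left quarter choose a
monotone lattice in-tree that joins the ends of the arriving paths to the center.
In each upper right quarter choose a monotone lattice out-tree that joins the
center to the starts of the departing paths. In the resulting subdigraph of a
grid, all tree arcs are contractible. Contracting the trees and shortening the
paths gives $H$.\qed

Every oriented forest is upward planar, because a new leaf can be attached by a
short segment in an unused direction. So is every acyclic orientation of a cycle:
delete a source, draw the remaining oriented path from left to right, and put the
source back far below it.

\subsection{Paths That Cross Many Slices}

Throughout this subsection $m\ge2$ is fixed, $w=w(m)$, and
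\[
a=5m^3,\qquad b=2^{a^2}am^2 .
\]

\begin{lemma}\label{slice}
Let $D$ be $m$-free, let $x\ge0$ be a weight function with $x(D)\le1$, and let
$0<\varepsilon\le1$. There is a set $X$ of at most $8w/\varepsilon$ vertices such
that $D-X$ has a slicing into at most $3/\varepsilon$ slices, each of weight at
most $\varepsilon$.
\end{lemma}
\pf Every subdigraph $C$ of $D$ has a set $Z$ of at most $w$ vertices such that
all strong components of $C-Z$ have weight at most $x(C)/2$. Otherwise the
components of weight more than $x(C)/2$ would form a haven of order $w+1$,
contrary to Proposition~\ref{dgt}.

Start with $X=\emptyset$. While $D-X$ has a strong component $C$ of weight more
than $\varepsilon/2$, add such a set $Z$ for $C$ to $X$. Two components treated
in this process are either disjoint, or one lies in the other and has at most
half its weight. Hence fewer than $2^{i+1}$ of them have weight in
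$(2^{-i-1},2^{-i}]$. Summing over the $i\ge 0$ with $2^i<2/\varepsilon$, we see
that there are fewer than $8/\varepsilon$ steps.

Now list the strong components of $D-X$ so that no arc goes backward. Divide the
list into consecutive groups, closing a group as soon as its weight exceeds
$\varepsilon/2$. There are at most $2/\varepsilon+1\le3/\varepsilon$ groups, each
of weight at most $\varepsilon$.\qed

The next lemma is where grids are constructed. Recording the connections between
disjoint paths in an auxiliary digraph is a familiar step in proofs of directed
grid theorems; compare \cite{HKMM}.

\begin{lemma}\label{rungs}
Let $D$ be an $m$-free digraph with a slicing, and let $Q_1,\ldots,Q_b$ be paths
lying in $b$ distinct slices. Then there are no $a$ disjoint walks each of which
meets every $Q_j$.
\end{lemma}
\pf Suppose that $W_1,\ldots,W_a$ are such walks. Define a digraph $G_j$ on $[a]$
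in which $rs$ is an arc if $r\ne s$ and some subpath of $Q_j$ goes from $W_r$ to
$W_s$ with no inner vertex on any of the walks. Since $Q_j$ meets all the walks,
$G_j$ has a walk through all its vertices. At least $am^2$ of the $G_j$ are the
same digraph $G$. Divide $am^2$ of the corresponding paths $Q_j$, in the order of
their slices, into $m^2$ consecutive groups of size $a$. The {\em zone} of a
group is the union of the slices from its first path to its last. The zones are
disjoint and linearly ordered.

We claim that $G$ has distinct vertices $r_1,\ldots,r_m$ such that, for each
$i<m$, some path of $G$ goes from $r_i$ to $r_{i+1}$ and avoids the other $r_h$.
This is clear if $G$ has a path on $m$ vertices, so assume that it has none. As
$G$ has a spanning walk, some path meets all its strong components. Thus there
are fewer than $m$ of them, and one of them, $C$, has more than $5m^2$ vertices.

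Fix $z\in C$. For $v\in C$, let $S_v$ be the vertex set of a path from $z$ to $v$
together with a path from $v$ to $z$. Then $|S_v|<2m$. Join distinct $u,v\in C$
by an edge if $u\in S_v$ or $v\in S_u$. This graph has average degree less than
$4m$, so by Tur\'an's theorem it has an independent set $\{r_1,\ldots,r_m\}$. The
set $S_{r_i}\cup S_{r_{i+1}}$ contains a walk from $r_i$ through $z$ to
$r_{i+1}$, and it contains no other $r_h$. This proves the claim.

Obtain a path $R_i$ from $W_{r_i}$ by repeatedly cutting out closed subwalks.
Every vertex of $W_{r_i}$ lies in the same strong component of the digraph
$W_{r_i}$ as some vertex of $R_i$. Hence it can be joined to $R_i$, in both
directions, inside $W_{r_i}$ and inside its own slice.

We show that, for every $i<m$, every zone contains a {\em link}: a path from
$R_i$ to $R_{i+1}$ with no inner vertex on $R_1\cup\cdots\cup R_m$. Let
$s_0s_1\ldots s_t$ be the path of $G$ from $r_i$ to $r_{i+1}$ given by the claim;
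here $t<a$. For $\ell\in[t]$, take the subpath from $W_{s_{\ell-1}}$ to
$W_{s_\ell}$ provided by the $\ell$-th path of the group. For $\ell<t$, it ends
in an earlier slice than the next such subpath begins, so the two can be joined
along $W_{s_\ell}$. Extend the resulting walk at its ends to $R_i$ and $R_{i+1}$,
as in the previous paragraph. It stays in the zone and avoids $W_{r_h}$ for all
$h\notin\{i,i+1\}$. Therefore it contains a link.

For $j\in[m]$ and $i\in[m-1]$, choose a link $L_{i,j}$ from $R_i$ to $R_{i+1}$ in
zone number $(j-1)(m-1)+i$. Consider the union of these links and the paths
$R_i$. For $1<i<m$, the path $R_i$ meets the end of $L_{i-1,1}$, the start of
$L_{i,1}$, the end of $L_{i-1,2}$, the start of $L_{i,2}$, and so on, in this
order. Each arc of $R_i$ between the end of $L_{i-1,j}$ and the start of
$L_{i,j}$ is the only arc leaving its tail. Contract this segment to a vertex
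$(i,j)$. Let $(1,j)$ be the start of $L_{1,j}$, and let $(m,j)$ be the end of
$L_{m-1,j}$. After deleting the unused ends of the $R_i$ and shortening the
remaining paths to arcs, we obtain $\Gamma_m$, a contradiction.\qed

\begin{lemma}\label{random}
For every $0<\delta\le1$ there are $\eta,\gamma>0$, depending only on $m$ and
$\delta$, with the following property. Let $P$ and $P'$ be independent random
paths in an $m$-free digraph $D$. Suppose that they intersect with probability at
least $\delta$, and that each of them contains any given vertex with probability
at most $\eta$. Then there are a vertex set $X$, a slicing of $D-X$, and paths
$Q_1,\ldots,Q_b$ in distinct slices, such that one of $P,P'$ has probability at
least $\gamma$ of avoiding $X$ and meeting every $Q_j$.
\end{lemma}
\pf Put
\[
\theta=\frac{\delta}{16b},\qquad \varepsilon=\frac{\delta\theta^2}{4},\qquad
\eta=\frac{\delta\varepsilon}{64w},\qquad
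\gamma=\frac{\delta}{8}\Big(\frac{\delta}{16}\Big)^b\Big(\frac{\varepsilon}{3}\Big)^b .
\]
For every ordered pair of intersecting paths fix a common vertex, its {\em
witness}. Let $x(v)$ be the probability that $(P,P')$ has witness $v$. Apply
Lemma~\ref{slice} to obtain $X$ and a slicing $(V_1,\ldots,V_L)$. A pair of paths
has {\em color} $i$ if both avoid $X$ and their witness lies in $V_i$. The
probability that $P$ or $P'$ meets $X$ is at most $2\eta|X|\le\delta/4$. So
$(P,P')$ has a color with probability at least $3\delta/4$, while each single
color has probability at most $\varepsilon$.

Call a color {\em major} for a given value of $P$ if, conditioned on this value,
$(P,P')$ has that color with probability at least $\theta$. Call it {\em minor}
otherwise. Use the same terms for $P'$. Let $\alpha_i$ and $\beta_i$ be the
probabilities that $i$ is major for $P$ and for $P'$, respectively. Markov's
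inequality gives $\alpha_i\le\varepsilon/\theta$. Also $\sum_i\beta_i\le1/\theta$,
since each value of $P'$ has at most $1/\theta$ major colors. By independence,
the probability that some color is major for both paths is at most
\[
\sum_i\alpha_i\beta_i\le\varepsilon/\theta^2=\delta/4 .
\]
Hence, by symmetry, we may assume that with probability at least $\delta/4$ the
pair has a color that is minor for $P$. It follows that, with probability at
least $\delta/8$, the value of $P$ is such that this event has conditional
probability at least $\delta/8$.

Fix such a value and draw independent copies $P'_1,\ldots,P'_b$ of $P'$ one at a
time. At each draw, the probability of getting a minor color not seen before is
at least $\delta/8-b\theta=\delta/16$. Thus, over all the random choices, the
pairs $(P,P'_j)$ have $b$ distinct colors with probability at least
$(\delta/8)(\delta/16)^b$. By averaging, we can fix $P'_1,\ldots,P'_b$ so that
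this bound still holds. There are at most $(3/\varepsilon)^b$ sequences of
colors, so some sequence $i_1,\ldots,i_b$ of distinct colors occurs with
probability at least $\gamma$. Let $Q_j$ be the part of $P'_j$ in $V_{i_j}$. It
is a path because $P'_j$ avoids $X$. Whenever the chosen sequence occurs, $P$
avoids $X$ and meets every $Q_j$.\qed

\begin{lemma}\label{web}
There is an integer $q=q(m)$ such that no $m$-free digraph has two families, each
of $q$ disjoint paths, in which every path of the first family meets every path
of the second.
\end{lemma}
\pf Take $\eta,\gamma$ from Lemma~\ref{random} with $\delta=1$, and let
$q\ge\max\{1/\eta,a/\gamma\}$. Given two such families, choose $P$ and $P'$
uniformly from them. By Lemma~\ref{random}, at least $\gamma q\ge a$ paths of one
family lie in $D-X$ and meet $b$ paths lying in distinct slices of $D-X$. This
contradicts Lemma~\ref{rungs}.\qed

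We can now replace the packing bound of Lemma~\ref{rungs} by a covering bound.

\begin{lemma}\label{cut}
There is an integer $N=N(m)$ with the following property. Let $D$ be an $m$-free
digraph with a slicing, and let $Q_1,\ldots,Q_b$ be paths lying in distinct
slices. Then the paths of $D$ that meet every $Q_j$ have a transversal of size at
most $N$.
\end{lemma}
\pf By Ramsey's theorem, choose $N$ so that every coloring of the pairs from $[N]$
with $b^2+1$ colors has a monochromatic set of size $\max\{a,2q\}$.

Number the $Q_j$ in the order of their slices. Form $D^*$ from disjoint copies
$D_1,\ldots,D_b$ of $D$ by adding, for each $j<b$ and each $v\in V(Q_{j+1})$, an
arc from the copy of $v$ in $D_j$ to its copy in $D_{j+1}$. Let $S$ be the copy
of $V(Q_1)$ in $D_1$, and let $T=V(D_b)$. A path of $D$ that meets every $Q_j$
visits them in order, so it contains the projection of an $S$--$T$ path of $D^*$.
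Thus every vertex set meeting all $S$--$T$ paths projects to a transversal.

If the lemma fails, then by Menger's theorem $D^*$ has $N$ disjoint $S$--$T$
paths. They project to walks $W_1,\ldots,W_N$ of $D$, each meeting every $Q_j$.
The walk $W_r$ is the union of paths $W_r^1,\ldots,W_r^b$, where $W_r^j$ comes
from $D_j$. For fixed $j$, the paths $W_1^j,\ldots,W_N^j$ are disjoint.

Give a pair $r<s$ the color $0$ if $W_r$ and $W_s$ are disjoint. Otherwise give
it a color $(j,j')$ such that $W_r^j$ meets $W_s^{j'}$. A monochromatic set of
size $a$ and color $0$ contradicts Lemma~\ref{rungs}. In a monochromatic set of
size $2q$ and color $(j,j')$, take the paths $W_r^j$ for the first $q$ indices
and the paths $W_s^{j'}$ for the last $q$. These contradict
Lemma~\ref{web}.\qed

\begin{theorem}\label{main}
For all $m,k\ge2$ and $c\ge1$ there is an integer $f(m,c,k)$ with the following
property. Let $D$ be an $m$-free digraph, and let $\F$ be a family of nonempty
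subdigraphs of $D$, each a union of at most $c$ paths. Then $\nu(\F)\ge k$ or
$\tau(\F)\le f(m,c,k)$.
\end{theorem}
\pf Assume that $\F\neq\emptyset$ and $\nu(\F)<k$. Write each member as a union
of exactly $c$ paths, allowing repetitions. Take $\eta,\gamma$ from
Lemma~\ref{random} with $\delta=(ck)^{-2}$, and put $K=\max\{1/\eta,N/\gamma\}$.

We first show that $\tau^*=\tau^*(\F)$ is at most $K$. Suppose not. Draw a member
of $\F$ from a distribution in which each vertex is covered with probability at
most $1/\tau^*$, and let $P$ be one of its $c$ paths, chosen uniformly. Let $P'$
be an independent copy of $P$. Among any $k$ members of $\F$, two intersect. So
two independent members intersect with probability at least $1/k^2$, and $P$
meets $P'$ with probability at least $\delta$.

By Lemma~\ref{random}, with probability at least $\gamma$ the path $P$ lies in
$D-X$ and meets certain paths $Q_1,\ldots,Q_b$ in distinct slices of $D-X$. By
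Lemma~\ref{cut}, whenever this happens $P$ meets a fixed set of at most $N$
vertices. Therefore $\gamma\le N/\tau^*<\gamma$, a contradiction.

It remains to turn a fractional transversal into a transversal. Divide an optimal
one by $K$. This gives a weight function $x$ with $x(D)\le1$ such that every
member of $\F$ contains a path of weight at least $\sigma=1/(cK)$. Apply
Lemma~\ref{slice} to $x$ with $\varepsilon=\sigma/(2b)$, obtaining a new set $X$
and a slicing $(V_1,\ldots,V_L)$ of $D-X$.

In each slice $V_i$ select paths greedily. As long as $D[V_i]$ has a path whose
vertices not on previously selected paths have weight more than
$\sigma x(V_i)/2$, select such a path. At most $2/\sigma$ paths are selected in
each slice, and so at most $R=6/(\varepsilon\sigma)$ in total.

Let $P$ be a path of $D-X$ with $x(P)\ge\sigma$. Its part in each slice is empty
or a path. Hence the vertices of $P$ outside the selected paths have weight at
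most $\sum_i\sigma x(V_i)/2\le\sigma/2$. The vertices of $P$ on selected paths
thus have weight at least $\sigma/2=b\varepsilon$. Each slice has weight at most
$\varepsilon$, so $P$ meets $b$ selected paths lying in distinct slices.

For each of the at most $R^b$ choices of $b$ selected paths in distinct slices,
add to $X$ the set given by Lemma~\ref{cut} for $D-X$. The resulting set meets
every path of weight at least $\sigma$, and hence every member of $\F$. Therefore
$\tau(\F)\le 8w/\varepsilon+R^bN$, which depends only on $m$, $c$ and $k$.\qed

Neither hypothesis of Theorem~\ref{main} can be dropped. In $\Gamma_n$, let $L_i$
follow row $i$ from $(i,1)$ to $(i,i)$ and then column $i$ to $(n,i)$. These $n$
paths intersect pairwise and no vertex lies on three of them, so $\nu=1$ and
$\tau\ge n/2$. Next, orient the undirected $n\times n$ grid from one color class
of its bipartition to the other. This digraph has no path of length two and is
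$2$-free. Yet the unions of a row and a column form a family with $\nu=1$ and
$\tau=n$.

\section{Packing and Covering Acyclic Minors}

We now apply the bounds of the previous section to $H$-models, and then show that
for digraphs with one source the result cannot be extended.

\begin{theorem}\label{positive}
Every upward planar digraph has the Erd\H{o}s--P\'osa property. In particular,
every oriented forest has it.
\end{theorem}
\pf Let $H$ be upward planar and nonempty. By Proposition~\ref{upward}, it is a
minor of $\Gamma_g$ for some $g\ge2$. It is a union of $c=|V(H)|+|A(H)|$ paths.
Let $D$ be a digraph and put $k=\nu_H(D)+1$; we may assume that $k\ge2$. Since
$\Gamma_{gk}$ contains $k$ disjoint copies of $\Gamma_g$, the digraph $D$ is
$gk$-free. Let $\F$ consist of the $H$-models in $D$ that are unions of at most
$c$ paths. Then $\nu(\F)<k$. By Proposition~\ref{lift}, every $H$-model contains
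a member of $\F$. Thus $\tau_H(D)=\tau(\F)\le f(gk,c,k)$.\qed

For small degrees, the theorem is also a statement about subdivisions.

\begin{corollary}\label{subdivision}
Let $H$ be an upward planar digraph in which all in-degrees and out-degrees are
at most $2$ and all total degrees are at most $3$. There is a function $f_H$ such
that every digraph has either $k$ disjoint subdivisions of $H$ or at most
$f_H(k)$ vertices meeting all subdivisions of $H$. This holds, in particular, for
every acyclic orientation of a cycle.
\end{corollary}
\pf A subdivision of $H$ is an $H$-model. We check that every $H$-model contains
a subdivision of $H$, by undoing one contraction of $uv$ into a vertex $z$ of a
subdivision. By symmetry, let $uv$ be the only arc leaving $u$. If two arcs of
the subdivision enter $z$ and both come from arcs entering $u$, then at most one
arc leaves $z$, and $u$ takes the role of $z$. Otherwise $v$ takes this role. In
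either case at most one path has to be lengthened by $uv$. Now apply
Theorem~\ref{positive}.\qed

The construction in the next proof follows the one used for strong digraphs in
\cite{AKKW}: one arc of $H$ is routed through a grid in which all the routes must
cross. The reduction to blocks in the first paragraph is known \cite{HL}, and we
include the short argument.

\begin{theorem}\label{dichotomy}
Let $H$ be an acyclic digraph with exactly one source or exactly one sink. Then
$H$ has the Erd\H{o}s--P\'osa property if and only if it is upward planar. If it
is not, then there are acyclic digraphs $D$ with $\nu_H(D)=1$ and $\tau_H(D)$
arbitrarily large.
\end{theorem}
\pf By Theorem~\ref{positive} and symmetry, we may assume that $H$ has a unique
source $s$ and is not upward planar. Every vertex is reachable from $s$. Let $z$
be a cut vertex, and let $C$ be a connectivity component of $H-z$ not containing
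$s$. Then all of $C$ is reachable from $z$, and no arc goes from $C$ to $z$. So
$z$ is the lowest point of every upward drawing of $H[C\cup\{z\}]$. A
straight-line drawing of this digraph can be squeezed into a short, thin cone at
$z$ and added to any straight-line upward drawing of $H-C$. By induction, if all
blocks of $H$ were upward planar, then so would $H$ be.

Root the block tree of $H$ at $s$. Choose a block $B$ that is not upward planar,
but such that all blocks below it are. Let $v$ be a sink of $B$, and let $uv$ be
an arc of $B$. Let $H_v$ be the subdigraph induced by the vertices reachable from
$v$. It is either the single vertex $v$ or a union of blocks below $B$, and it
does not contain $u$.

For a digraph $G$, let $\varphi(G)$ be the number of its arcs that lie in blocks
that are not upward planar. A deletion or contraction replaces blocks by some of
their minors. By Proposition~\ref{upward}, it does not increase $\varphi$. Hence
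every $H$-model $M$ satisfies $\varphi(M)\ge\varphi(H)$. On the other hand,
$\varphi(H-uv)<\varphi(H)$ and $\varphi(H_v)=0$.

Construct $D$ from $\Gamma_n$ and disjoint copies $H^1,\ldots,H^n$ of $H-uv$ by
adding, for each $i\in[n]$, an arc from $u^i$ to $(i,1)$ and an arc from $(n,i)$
to $v^i$. Here superscripts denote copies. A walk that leaves the grid enters some
$H_v^j$ and stays there. In particular, $D$ is acyclic. The union of $H^i$, its
two new arcs and the path $L_i$ from the end of Section~3 is a subdivision of
$H$. No vertex lies in three of these $n$ subdivisions, so $\tau_H(D)\ge n/2$.

We show that every $H$-model $M$ contains a path of $\Gamma_n$ from $(i,1)$ to
$(n,i)$ for some $i$. As $H$ is a union of paths starting at $s$,
Proposition~\ref{lift} allows us to assume that all of $M$ is reachable, within
$M$, from one vertex $\rho$.

If $\rho$ lies in the grid, then $M$ is contained in the union of $\Gamma_n$, the
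digraphs $H_v^j$ and the arcs from $(n,j)$ to $v^j$. All blocks of this union are
upward planar, so $\varphi(M)=0$, which is impossible. Thus $\rho$ lies in some
$H^i$. Then $M$ is contained in the union of $H^i$, $\Gamma_n$, the digraphs
$H_v^j$ with $j\ne i$, and the new arcs between them. If the arc from $(n,i)$ to
$v^i$ is removed from this union, the other new arcs become bridges, and what is
left has $\varphi$ equal to $\varphi(H-uv)<\varphi(H)$. So $M$ contains that arc.
A path of $M$ from $\rho$ to $(n,i)$ enters the grid at $(i,1)$ and then stays in
it, as required.

Finally, let $i\le j$. A grid path from $(i,1)$ to $(n,i)$ crosses the rectangle
$\{j,\ldots,n\}\times[i]$ from its first row to its last. A grid path from
$(j,1)$ to $(n,j)$ crosses it from its first column to its last. Hence the two
paths intersect, and $\nu_H(D)=1$.\qed

\section{Concluding Remarks and Open Problems}

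We have shown that in a digraph without a large acyclic grid minor, every family
of unions of boundedly many paths has its transversal number bounded in terms of
its packing number. Consequently all upward planar digraphs have the
Erd\H{o}s--P\'osa property, and upward planarity characterizes this property
among acyclic digraphs with one source or one sink. We conjecture that it does so
among all acyclic digraphs. The obstacle is that, with several sources and sinks,
a model in the construction of Theorem~\ref{dichotomy} may combine parts of
different copies $H^i$ that are not confined to the digraphs $H_v^i$.

Our models have no prescribed terminals, so Theorem~\ref{positive} does not imply
the tripod theorem of \cite{tripods}. A common generalization would be a duality
for out-tree models whose root lies in one given set and whose leaves lie in
another. This seems to require a version of Theorem~\ref{main} in which the grid
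is linked to the terminals.

The function in Theorem~\ref{main} is very large. The Directed Grid Theorem
enters only through $w(m)$, for which see \cite{CILNS} on polynomial bounds. The
main losses come from the pigeonhole and Ramsey arguments in
Lemmas~\ref{rungs} and~\ref{cut} and from the exponent $b$. Is $\tau_H$ bounded
by a polynomial in $\nu_H$ for every upward planar $H$? For oriented forests, is
the bound linear, as it is for undirected forests \cite{FJW}?

\end{document}
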